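\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Oriented percolation on Sierpinski carpets and Menger sponges:\\ Absence and presence of a phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Sierpinski carpet lattice is obtained by dividing a square into $L^2$ equal squares, discarding some of them, and repeating this pattern on all scales. Shinoda showed that oriented percolation on such a lattice has no phase transition when the discarded squares form a sufficiently large central hole. We prove this for every planar carpet, however small its holes. In fact, the length of open paths has an exponential tail for every $p<1$. For the Menger sponge in dimension $d\geq3$ with tunnels of width $b$, we show that such decay holds for every $p<1$ if and only if $L-3b\leq\sqrt L$. Moreover, sponges with narrow tunnels have an oriented critical probability below one, and in three dimensions we locate the threshold for this at $L-4b\asymp\sqrt L$. The proofs compare the cost of blocking the straight lines contained in the fractal with the cost of moving between them.
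\end{abstract}

\section{Introduction}

It is classical that oriented percolation on $\Z^d$, $d\geq2$, has a non-trivial phase transition, see \cite{Dur}. On self-similar lattices, the physics literature, and \cite{GAM} in particular, associates phase transitions with infinite ramification, for which the Sierpinski carpet is the standard example. For unoriented percolation on carpet lattices, the existence and sharpness of the transition have been studied rigorously in \cite{HW,Kum,Sh1}. Shinoda \cite{Sh2} discovered that the oriented model behaves differently, in that large holes destroy the transition altogether. This left open what happens when the holes are small, so that the lattice resembles $\Z^d$ at each individual scale. In this article we settle the question in the plane, where there is never a transition. We also show that in higher dimensions the answer does depend on the size of the holes.

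To state the results, fix integers $d,L\geq2$ and a set of digits $T\subseteq\{0,\dots,L-1\}^d$ containing $0$. Let $G_k$ be the graph formed by the vertices and edges of the unit cubes
\[z+[0,1]^d,\qquad z\in T+LT+\dots+L^{k-1}T,\]
with $G_0$ given by $[0,1]^d$, and set $G:=\cup_{k}G_k$. We call $G$ a \emph{carpet} if $d=2$ and at least one digit is omitted from $T$. If $L=2a+b$ for integers $a,b\geq1$, and $T$ consists of the digits having at most one coordinate in $\{a,\dots,a+b-1\}$, then $G$ is the \emph{Menger sponge} $\MS^d(L,b)$. Thus $\MS^2(3,1)$ is the usual carpet and $\MS^3(3,1)$ is the usual sponge.

Each edge is open with probability $p$, independently of the others. All lattice paths in this article are oriented, meaning that each step increases one coordinate by $1$. We define
\begin{align*}
\theta_n(p)&:=\sup_{x\in G}\PP\left(\text{an open path of length $n$ starts at $x$}\right),\\
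\vec p_c(G)&:=\inf\left\{p:\:\PP\left(\text{an infinite open path starts at $0$}\right)>0\right\},
\end{align*}
where $\inf\emptyset:=1$. The planar result of \cite{Sh2} is as follows.

\begin{theorem}[\cite{Sh2}]\label{t:sh}
If $a\leq b$, then $\vec p_c(\MS^2(L,b))=1$.
\end{theorem}

The same conclusion is reached in \cite{Sh2} for a family of higher-dimensional sponges with wide tunnels. As far as we know, the case $a>b$ has not been resolved in any dimension. Our first result removes all restrictions on the size, shape and position of the holes in the plane, and also strengthens the conclusion.

\begin{theorem}\label{t:plane}
For every carpet and every $p<1$, there exist $C,c>0$ such that
\begin{equation}\label{decay}
\theta_n(p)\leq Ce^{-cn},\qquad\forall n\geq1.
\end{equation}
In particular, $\vec p_c(G)=1$.
\end{theorem}

There is a parallel with Mandelbrot's fractal percolation, which has no directed crossings \cite{Cha,CPP}; see \cite{GGJ} for recent quantitative results. In that model, however, the holes are random at every scale. A deterministic carpet with small holes contains uncountably many line segments of various positive slopes \cite{DT}, and the only randomness available to obstruct them sits at the lattice scale. Our second result shows that in higher dimensions this need not suffice, and it identifies exactly when it does.

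\begin{theorem}\label{t:sponge}
Let $G=\MS^d(L,b)$ with $d\geq3$.
\begin{enumerate}
\item[(a)] If $L-3b\leq\sqrt L$, then \eqref{decay} holds for every $p<1$, and so $\vec p_c(G)=1$.
\item[(b)] If $L-3b>\sqrt L$, then there exists a $p<1$ such that $\theta_n(p)\geq\frac12$ for all $n$.
\end{enumerate}
\end{theorem}

The long paths in part (b) start from points that depend on $n$. An infinite path from the origin must also get around the tunnels it meets at every scale, and this leads to a second threshold.

\begin{theorem}\label{t:origin}
There exists an absolute constant $C_*$ such that the following hold.
\begin{enumerate}
\item[(a)] If $L-4b\leq\frac13\sqrt L$, then $\vec p_c(\MS^3(L,b))=1$.
\item[(b)] If $L-4b\geq C_*\sqrt L$, then $\vec p_c(\MS^d(L,b))<1$ for every $d\geq3$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(a)] For $b=1$, Theorem \ref{t:sponge}(a) applies when $L=3,5$, and Theorem \ref{t:sponge}(b) when $L\geq7$. Equality in the criterion does occur, first at $(L,b)=(16,4)$. Both Theorem \ref{t:sponge}(b) and Theorem \ref{t:origin}(a) apply to $\MS^3(24,6)$, so the two notions of phase transition are different.
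\item[(b)] The square roots have the following explanation. The lines of the sponge in direction $(1,1,1)$ form a hierarchy with branching number $(L-3b)^2$. A given path between two branches at level $k$ is open with probability of order $e^{-cL^k}$. This resembles the contact process on the hierarchical group with branching number $N$ and infection rates $e^{-\vartheta^k}$, for which Athreya and Swart \cite{AS} showed that survival is possible if $1<\vartheta<N$ and impossible if $\vartheta>N$. We borrow this picture, although we do not use their theorem.
\item[(c)] Theorem \ref{t:origin} is not a complete classification. It leaves $\vec p_c$ undecided in a window of width $O(\sqrt L)$ when $d=3$, and in a larger range when $d\geq4$. See Section \ref{sec6}.
\end{enumerate}
\end{remark}

In Section \ref{sec2}, we introduce the lines contained in the fractal and a convex set $D$ of velocities available to open paths. Section \ref{sec3} shows that each vertex of $D$ must be the direction of a large family of lines, which yields Theorem \ref{t:plane}. In Section \ref{sec4}, we count the lines in a sponge and prove part (a) of the other two theorems. Their parts (b) are proved in Section \ref{sec5}, and Section \ref{sec6} contains some closing comments. The constants $c,C$ are positive and may vary between appearances. They can depend on $p$, the lattice and other fixed data, but not on a scale or a location.

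\section{Preliminaries}\label{sec2}

Throughout, $G$ is a carpet or a sponge. We write $|\cdot|$ for the supremum norm and $\one:=(1,\dots,1)$, and we call $h(x):=\sum_ix_i$ the height of $x$. Set
\[W:=\{x\in\R^d:\:h(x)=0\},\qquad\Sigma:=\{v\in[0,\infty)^d:\:h(v)=1\}.\]
For a linear functional $\xi$ on $\R^d$, let $\|\xi\|$ be its operator norm. Finally, $\T:=\R/\Z$.

\subsection{Holes and lines}

For a carpet, let $H:=\Z^2+\cup_{i\notin T}L^{-1}(i+(0,1)^2)$. For a sponge with $d\geq3$, let $H$ be the set of points having at least two coordinates in $J:=(a/L,(a+b)/L)+\Z$. In both cases $H$ is open and $\Z^d$-periodic. Viewing $G$ as a subset of $\R^d$, we have
\begin{equation}\label{avoid}
G\cap L^kH=\emptyset,\qquad\forall k\geq1.
\end{equation}
Let $F:=\{x:\:L^jx\notin H\text{ for all }j\geq0\}$ be the corresponding periodic fractal. For $w\in(0,\infty)^d$, define
\[Z(w):=\{x\in\R^d:\:x+\R w\subseteq F\}.\]
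This set is closed and periodic, so we may also regard it as a compact subset of $\T^d$. It satisfies $LZ(w)\subseteq Z(w)$. We measure its size by
\[\rho(w):=L^{\dim Z(w)-1},\]
where $\dim$ is the upper box dimension in $\T^d$, and $\rho(w):=0$ if $Z(w)=\emptyset$. We say that $w$ is \emph{thin} if $\rho(w)<L$.

Once a direction $v\in\Sigma$ has been fixed, we write $\pi(x):=x-h(x)v$ and $E:=Z(v)\cap W$, so that $Z(v)=E+\R v$. If $\rho(v)<L^\gamma$ with $\gamma>0$, then by periodicity the following holds for all large $s$:
\begin{equation}\label{cover}
\text{the part of $E$ in any ball of radius $3$ is covered by at most $L^{\gamma s}$ balls of radius $L^{-s}$.}
\end{equation}

\begin{lemma}\label{l:finite}
Only finitely many $v\in\Sigma\cap(0,\infty)^d$ have $Z(v)\neq\emptyset$, and these have rational coordinates. For a carpet, they are all thin.
\end{lemma}
\begin{proof}
Fix $i\neq j$. There is an open square $Q$, of side $1/L$ and with corners in $L^{-1}\Z^2$, such that $x\in H$ whenever $(x_i,x_j)\in Q+\Z^2$. Lines of irrational slope are dense in $\T^2$, so $Z(v)\neq\emptyset$ forces $v_j/v_i=q/q'$ for coprime $q,q'\in\N$. The projection to $\T^2$ of a line in direction $v$ is then a level set of $\chi:=qx_i-q'x_j$ modulo $1$. Since $\chi(Q)$ is an open interval of length $(q+q')/L$, we must have $q+q'\leq L$.

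If $d=2$, then $\chi(Z(v))\subseteq\T$ is invariant under multiplication by $L$ and misses some interval $[n/L,(n+1)/L)$. Its elements therefore omit the digit $n$ in base $L$, and so $\rho(v)\leq L-1$.
\end{proof}

For a sponge, the same argument gives the following, which we record for later use. If $w_j/w_i=q/q'$ in lowest terms, then the $i$th and $j$th coordinates of the line $x+\R w$ are never simultaneously in $J$ if and only if
\begin{equation}\label{pair}
\dist\left(qx_i-q'x_j,\ \tfrac12(q-q')+\Z\right)\geq\frac{(q+q')b}{2L}.
\end{equation}

\subsection{The set of velocities}

Fix $p\in(0,1)$, and write $x\to y$ if there is an open path in $G$ from $x$ to $y$. For a linear functional $\xi$, set
\[S_n(\xi):=\sup_{x}\sum_{y:\:h(y-x)=n}\PP(x\to y)e^{\xi(y-x)}.\]
Edges at different heights are independent, so $S_{n+n'}(\xi)\leq S_n(\xi)S_{n'}(\xi)$. This is a weighted form of Hammersley's argument \cite{Ham}. We define the compact convex set
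\[D:=\left\{v\in\Sigma:\:S_n(\xi)\geq e^{n\xi(v)}\text{ for all $n\geq1$ and all }\xi\right\}.\]
Note that if $S_n(\xi)<1$ for a single $n$, then $\xi<0$ on $D$.

\begin{lemma}\label{l:ld}
Let $U\supseteq D$ be relatively open in $\Sigma$. Then $\PP(x\to y)\leq Ce^{-cn}$ whenever $y-x\in n(\Sigma\setminus U)$. In particular, if $D=\emptyset$, then \eqref{decay} holds.
\end{lemma}
\begin{proof}
If $v\in\Sigma\setminus D$, then submultiplicativity gives $\xi$ and $\varepsilon>0$ such that $S_n(\xi)\leq Ce^{n(\xi(v)-2\varepsilon)}$ for all $n$. Hence $\PP(x\to y)\leq Ce^{-\varepsilon n}$ when $(y-x)/n\in\Sigma$ is close enough to $v$. The first claim follows from the compactness of $\Sigma\setminus U$. For the second, take $U=\emptyset$ and sum over $y$.
\end{proof}

\begin{lemma}\label{l:face}
Suppose that $G$ is a carpet, or that $G=\MS^d(L,b)$ and \eqref{decay} holds for $\MS^{d-1}(L,b)$. Then $D\subseteq(0,\infty)^d$.
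\end{lemma}
\begin{proof}
A path along which the $i$th coordinate is constant lies in a copy of a subgraph of $\Z$ or of $\MS^{d-1}(L,b)$, respectively. We can therefore choose $n$ so that the terms with $y_i=x_i$ contribute at most $\frac12$ to $S_n(0)$. For $\xi(x):=-Kx_i$ with $K$ large, we obtain $S_n(\xi)\leq\frac12+(n+1)^de^{-K}<1$. Thus $v_i>0$ on $D$.
\end{proof}

The next lemma is our means of excluding points from $D$. It requires only a loss of size $R$ over a time that may be almost exponentially long in $R$.

\begin{lemma}\label{l:crit}
Let $\xi$ be linear and $A,c_0>0$. Suppose that there is a sequence of pairs $(R,M)$, with $M\in\N$, $R\to\infty$ and $\log M=o(R)$, for which $\PP(x\to y)\leq e^{-c_0R}$ in each of the following cases:
\begin{enumerate}
\item[(i)] $h(y-x)\leq M$ and $\xi(y-x)\geq AR$;
\item[(ii)] $h(y-x)=M$ and $\xi(y-x)\geq-R$.
\end{enumerate}
Then $\xi<0$ on $D$.
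\end{lemma}
\begin{proof}
Take $R$ large, let $\lambda:=c_0/(16A)$, and consider a term $\PP(x\to y)e^{\lambda\xi(y-x)}$ with $h(y-x)=M$. It is at most $e^{-\lambda R}$ if $\xi(y-x)<-R$. By (ii), it is at most $e^{-c_0R/2}$ if $-R\leq\xi(y-x)<2AR$.

Otherwise, $2jAR\leq\xi(y-x)<4jAR$ for some integer $j\geq1$. Any path from $x$ to $y$ then begins with $j$ consecutive pieces, along each of which $\xi$ increases by an amount in $[AR,2AR]$. Summing over their endpoints and using (i),
\[\PP(x\to y)\leq\left((M+1)^de^{-c_0R}\right)^j\leq e^{-c_0jR/2},\]
so the term is at most $e^{-c_0R/4}$. Altogether, $S_M(\lambda\xi)\leq(M+1)^de^{-cR}<1$.
\end{proof}

\section{Proof of Theorem \ref{t:plane}}\label{sec3}

The aim of this section is to establish the following result, which is valid in every dimension.

\begin{propn}\label{p:vertex}
Suppose that $\emptyset\neq D\subseteq(0,\infty)^d$. Then $D$ is a polytope with rational vertices, none of which is thin.
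\end{propn}

We assume the hypothesis of the proposition until its proof is complete. Say that a linear functional $\xi$ \emph{exposes} $v\in D$ if $\xi(v)=0$ and $\xi<0$ on $D\setminus\{v\}$. We first show that a path along which $\xi$ does not decrease appreciably is likely to end near a line in direction $v$. The distance to the empty set is taken to be infinite.

\begin{lemma}\label{l:record}
Let $\xi$ expose $v$, and let $\sigma>0$. There exist $r\in\N$ and $\kappa,C,c>0$ such that the following holds for all $k\geq0$ and all $z\in\Z^d$ with $\dist(\pi(z),L^kE)\geq\sigma L^k$:
\[\PP\left(y\to z\text{ for some $y$ with }h(z-y)=L^{k+r}\text{ and }\xi(z-y)\geq-\kappa L^{k+r}\right)\leq Ce^{-cL^k}.\]
\end{lemma}
\begin{proof}
Let $F_r:=\{x:\:L^jx\notin H\text{ for }0\leq j\leq r\}$. We claim that, for some $r$,
\begin{equation}\label{compact}
\sup_{0\leq s\leq L^r}\dist(x-sv,F_r)\leq4L^{-r}\quad\text{implies}\quad\dist(\pi(x),E)<\sigma.
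\end{equation}
If not, then by periodicity there is a counterexample in $[0,1]^d$ for each $r$. A limit point $x$ of these has $\dist(\pi(x),E)\geq\sigma$ and $x-sv\in F$ for all $s\geq0$. The closure of a half-line in $\T^d$ contains the whole line, so $\pi(x)\in E$, which is a contradiction.

Set $\delta:=L^{-2r}$. By compactness, there is a $K>0$ for which $D$ is contained in
\[U:=\{w\in\Sigma:\:|w-v|<2\delta-K\xi(w)\}.\]
Put $\kappa:=\delta/K$. By adjusting $C$, we may assume that $k>r$. Divide a path as in the statement, which has length $n:=L^{k+r}$, into blocks of length $\ell:=L^{k-r}=\delta n$. Denote their displacements by $\ell w^1,\ell w^2,\dots$. If every $w^i$ were in $U$, then
\[\sum_i|\ell w^i-\ell v|\leq2\delta n-K\xi(z-y)\leq3\ell.\]
Each point $z-sv$, $0\leq s\leq n$, would then be within distance $4\ell$ of the path. As $L^{-k}G\subseteq F_r$ by \eqref{avoid}, this contradicts \eqref{compact} with $x=L^{-k}z$. Hence some $w^i$ is not in $U$. There are at most $(n+1)^{2d}$ choices for the endpoints of that block, and Lemma \ref{l:ld} completes the proof.
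\end{proof}

For a thin direction, we now derive two estimates at scale $L^k$. The first says that increasing $\xi$ by an amount of order $L^k$ has a cost that is exponential in $L^k$, even if a long time is allowed.

\begin{lemma}\label{l:barrier}
Let $v$ be thin and exposed by a functional $\xi\neq0$ with integer coefficients. Then there exists an $A_0>0$ such that, for all $k\geq0$,
\[\PP(x\to y)\leq C\left(h(y-x)+1\right)^de^{-cL^k}\qquad\text{if }h(y-x)\geq0\text{ and }\xi(y-x)\geq A_0L^k.\]
\end{lemma}
\begin{proof}
The set $\xi(E)=\xi(Z(v))$ is compact modulo $1$, and it has Lebesgue measure zero by \eqref{cover}. It is therefore at distance at least $2\varepsilon$ from $\alpha+\Z$, for some $\alpha\in\R$ and $\varepsilon>0$. Apply Lemma \ref{l:record} with $\sigma:=\varepsilon/\|\xi\|$, and set $A_0:=\|\xi\|L^r+1$. We may assume that $\|\xi\|\leq\varepsilon L^k$.

Choose $u\in L^k(\alpha+\Z)$ with $\xi(x)+\|\xi\|L^{k+r}<u\leq\xi(y)$. On an open path from $x$ to $y$, let $z$ be the first vertex with $\xi(z)\geq u$. Then $|\xi(z)-u|\leq\varepsilon L^k$, and so $\dist(\pi(z),L^kE)\geq\sigma L^k$. Moreover, $z$ is preceded by at least $L^{k+r}$ steps, and $\xi$ has a positive increment over the last $L^{k+r}$ of them. The result follows by summing the bound of Lemma \ref{l:record} over $z$.
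\end{proof}

The second estimate says that a cylinder of radius of order $L^k$ can be blocked at a much smaller cost. We cut along a tilted hyperplane, because a point at which a path first crosses this hyperplane is subject to Lemma \ref{l:record} at all scales simultaneously. This is the observation behind the rising sun lemma.

\begin{lemma}\label{l:block}
Let $\xi$ expose $v$, let $\gamma\in(0,1)$ satisfy $\rho(v)<L^\gamma$, and let $A_1>0$. There exist $s,A_2\in\N$ such that the following holds for all $k\in s\N$, $x\in\Z^d$ and $t\in\Z$. With probability at least $\exp(-CL^{\gamma k})$, no open path from height $t$ to height $t+4A_2L^k$ is contained in the cylinder $\{z:\:|\pi(z-x)|\leq A_1L^k\}$.
\end{lemma}
\begin{proof}
Choose $s$ as in \eqref{cover}, and apply Lemma \ref{l:record} with $\sigma:=L^{-s}$. Take an integer $A_2>\max\{L^r,\|\xi\|A_1/\kappa\}$, set $N:=A_2L^k$, and define
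\[g(z):=\xi(z-x)+\kappa\left(h(z)-t-2N\right).\]
Within the cylinder, $g<0$ up to height $t+N$, and $g>0$ from height $t+3N$ onwards. Let $\Pi$ be the set of endpoints of those open paths in the cylinder that start at height $t$ and have $g\geq0$ at their last vertex only.

If all the edges leaving $\Pi$ are closed, then the event in the statement occurs. The set $\Pi$ is determined by the edges whose initial vertex has $g<0$, whereas the edges leaving it have an initial vertex with $g\geq0$. By Jensen's inequality, the probability in question is thus at least $(1-p)^{d\EE\#\Pi}$. It remains to check that $\EE\#\Pi\leq CL^{\gamma k}$.

Let $V_0\supseteq\Pi$ be the set of lattice points of the cylinder with $0\leq g\leq\|\xi\|+\kappa$. For $0\leq i<k/s$, set
\[V_{i+1}:=\left\{z\in V_i:\:\dist\left(\pi(z),L^{k-is}E\right)<L^{k-(i+1)s}\right\}.\]
By \eqref{cover}, the part of $\pi(V_{i+1})$ in a ball of radius $2L^{k-is}$ is covered by at most $L^{\gamma s}$ balls of radius $2L^{k-(i+1)s}$. Inductively, $\pi(V_i)$ is covered by at most $CL^{\gamma is}$ balls of radius $2L^{k-is}$. On $V_0$, the height of $z$ is determined by $\xi(\pi(z))$ up to a bounded error. Hence
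\[\#V_i\leq CL^{\gamma is}L^{d(k-is)}.\]

Now suppose that $z\in\Pi$ and $0\leq j\leq k$. The associated path has length greater than $N\geq L^{j+r}$. Its vertex $y$ at height $h(z)-L^{j+r}$ satisfies $g(y)<g(z)$, that is, $\xi(z-y)>-\kappa L^{j+r}$. Lemma \ref{l:record} therefore gives $\PP(z\in\Pi)\leq Ce^{-cL^{k-is}}$ for $z\in V_i\setminus V_{i+1}$. We conclude that
\[\EE\#\Pi\leq\#V_{k/s}+CL^{\gamma k}\sum_{j\geq0}L^{dj}e^{-cL^j}\leq CL^{\gamma k}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:vertex}]
Suppose first that $\xi$ exposes $v$ and $Z(v)=\emptyset$. Then Lemma \ref{l:record} applies to every $z$. It verifies condition (ii) of Lemma \ref{l:crit} with $M=L^{k+r}$ and $R=\kappa M$, while condition (i) is vacuous if $A\kappa>\|\xi\|$. This gives $\xi(v)<0$, which is false. By Lemma \ref{l:finite}, $D$ thus has finitely many exposed points, all of them rational. The exposed points of a compact convex set are dense among its extreme points \cite[Theorem 18.6]{Roc}, so $D$ is a polytope with rational vertices.

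Now suppose that a vertex $v$ is thin, and fix $0<\gamma<\gamma'<1$ with $\rho(v)<L^\gamma$. The functionals exposing $v$ form a non-empty open cone in the rational subspace $\{\xi:\:\xi(v)=0\}$. This cone contains a basis $\xi_1,\dots,\xi_{d-1}$ of the subspace with integer coefficients. Let $A_0$ be such that Lemma \ref{l:barrier} holds for each $\xi_i$. We will verify the conditions of Lemma \ref{l:crit} for
\[\xi:=\xi_1+\dots+\xi_{d-1},\qquad R:=L^k,\qquad M:=\lceil\exp(R^{\gamma'})\rceil,\]
along a sequence of $k$ tending to infinity. This again yields the contradiction $\xi(v)<0$.

Condition (i), with $A=dA_0$, is immediate from Lemma \ref{l:barrier}. For (ii), let $h(y-x)=M$ and $\xi(y-x)\geq-R$. By Lemma \ref{l:barrier}, outside an event of probability at most $C(M+1)^{3d}e^{-cR}$, no $\xi_i$ increases by $A_0R$ or more along any part of an open path from $x$ to $y$. In that case each vertex $z$ of such a path satisfies
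\[\max_i\xi_i(z-x)\leq A_0R,\qquad\xi(z-x)=\xi(y-x)-\xi(y-z)\geq-(1+dA_0)R.\]
Thus $|\xi_i(z-x)|\leq(1+2dA_0)R$ for each $i$. The $\xi_i$ are coordinates on $W$, so $|\pi(z-x)|\leq A_1R$ for a constant $A_1$. We now apply Lemma \ref{l:block} in consecutive intervals of heights. For large $k\in s\N$, the probability that an open path from $x$ to $y$ stays in this cylinder is at most
\[\left(1-e^{-CR^\gamma}\right)^{\lfloor M/(4A_2R)\rfloor}\leq e^{-R}.\]
This establishes (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
By Lemma \ref{l:face}, $D\subseteq(0,\infty)^2$, and by Lemma \ref{l:finite} every direction in $(0,\infty)^2$ is thin. Hence $D=\emptyset$ by Proposition \ref{p:vertex}, and Lemma \ref{l:ld} gives \eqref{decay}.
\end{proof}

\section{Proof of Theorems \ref{t:sponge}(a) and \ref{t:origin}(a)}\label{sec4}

To apply Proposition \ref{p:vertex} to sponges, we need upper bounds on $\rho(w)$ for $w\in\N^d$. For $x\in\T^d$, set
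\[I_i(x):=\{\tau\in\T:\:x_i+\tau w_i\in J\}.\]
This is a union of $w_i$ equally spaced open arcs of total length $b/L$. The line $x+\R w$ avoids $H$ if and only if $I_1(x),\dots,I_d(x)$ are disjoint. In this section we use the description of $H$ in terms of $J$ to define $Z(w)$ and $\rho(w)$ for $d=1,2$ as well, so that $\rho=1$ when $d=1$. The next lemma lets us add coordinates one at a time.

\begin{lemma}\label{l:add}
Let $w\in\N^d$ with $d\geq2$, and let $w':=(w_1,\dots,w_{d-1})$. For $y\in\T^{d-1}$, set $Q(y):=w_d\cup_{i<d}I_i(y)$, and let $O(y)$ be the closure of $J-Q(y)$ in $\T$.
\begin{enumerate}
\item[(a)] If $db\geq L$, then $\rho(w)\leq1$.
\item[(b)] Suppose that, for every $y\in Z(w')$, each coset of $L^{-1}\Z/\Z$ has at most $n$ points outside $O(y)$. Then $\rho(w)\leq(n\vee1)\rho(w')$.
\item[(c)] If $j\in\N$ and $Q(y)$ has measure at least $1\wedge(jb/L)$ for all $y\in Z(w')$, then (b) applies with $n=(L-(j+1)b)\vee0$. This is always the case for $j=d-1$.
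\end{enumerate}
\end{lemma}
\begin{proof}
If $db>L$, then $Z(w)$ is empty. If $db=L$, then the arcs must tile $\T$, and so their cyclic order determines them up to a rotation. Thus $Z(w)$ is a finite union of circles. This proves (a).

For (b), note that $Z(w)$ projects into $Z(w')$. Fix $k$ and $y\in Z(w')$, and let
\[X:=\{x_d:\:(x',x_d)\in Z(w),\ |x'-y|\leq L^{-k}\}.\]
Let $N_j$ be the number of closed arcs of length $L^{j-k}$ needed to cover $L^jX$, so that $N_k\leq1$. The set $J-Q(L^jy)$ is a union of at most $h(w)$ open arcs. Each point of $L^jX$ avoids a set obtained by rotating each of these arcs by at most $w_dL^{j-k}$. Consequently, an arc of length $L^{j-k}$ that meets $L^jX$ and has its midpoint in $O(L^jy)$ lies within $(w_d+2)L^{j-k}$ of an endpoint of one of them. The union of all such arcs can be covered by $C$ arcs of length $L^{j-k}$.

Each arc in a cover of $L^{j+1}X$ has $L$ preimages under multiplication by $L$, whose midpoints form a coset of $L^{-1}\Z/\Z$. At most $n$ of these midpoints are outside $O(L^jy)$. Hence $N_j\leq nN_{j+1}+C$, and so $N_0\leq C(k+1)(n\vee1)^k$. Covering $Z(w')$ by balls of radius $L^{-k}$ centred in $Z(w')$, we obtain (b).

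For (c), we rescale and rotate so that the circle is $\R/L\Z$, the coset is $\Z/L\Z$, and $O(y)=Q'+[0,b]$ for a closed set $Q'$ of measure at least $L\wedge jb$. Let $P$ be the set of $i\in\Z/L\Z$ for which $[i-1,i]$ meets $Q'$. Then $O(y)\supseteq P+\{0,\dots,b-1\}$, so we may assume that $P\neq\Z/L\Z$. There is then an $i\in P$ with $i+1\notin P$, and $Q'$ misses a neighbourhood of $i$. It follows that $\#P$ strictly exceeds the measure of $Q'$, so $\#P\geq jb+1$. Therefore $P+\{0,\dots,b-1\}$ has at least $L\wedge(j+1)b$ elements. The last claim holds because the sets $I_i(y)$, $i<d$, are disjoint, and multiplication by $w_d$ does not decrease measure.
\end{proof}

Suppose now that $d=3$ and $L>3b$, and write $m:=(L-3b)^2$. For the direction $v=\one/3$ there is an exact description of the lines. For $k\in\Z$, the lines $\{u\in W:\:u_i-u_j\in L^k\Z\}$, $i\neq j$, cut $W$ into open equilateral triangles, which we call \emph{$k$-triangles}. The \emph{core} of a $k$-triangle is the set of its points at which each $u_i-u_j$ is at distance at least $bL^{k-1}$ from $L^k\Z$. By \eqref{pair}, the line $u+\R\one$ avoids $L^kH$ if and only if $u$ is in the core of a $k$-triangle.

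The core is a concentric triangle, smaller by the factor $(L-3b)/L$. It is tiled by exactly $m$ of the $(k-1)$-triangles, which we call the \emph{children} of the $k$-triangle. A point of $L^kE$ lies in a core at every level $j\leq k$, so its $(j-1)$-triangle is a child of its $j$-triangle. In particular, $\rho(\one)\leq m$.

\begin{lemma}\label{l:three}
Let $L>3b$ and $w\in\N^3$, and let $q$ be the largest numerator among the reduced fractions $w_j/w_i$.
\begin{enumerate}
\item[(a)] It holds that $\rho(w)\leq m$.
\item[(b)] If $m=L$ and $q\geq2$, then $w$ is thin.
\item[(c)] If $L-4b\leq\frac13\sqrt L$, then $L<5b$, and $w$ is thin whenever $q\geq3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order the coordinates so that $w_2/w_1$ has numerator $q$. Then $w_2I_1$ has measure $1\wedge(qb/L)$. Two applications of Lemma \ref{l:add}(c) give
\begin{equation}\label{gen}
\rho(w_1,w_2)\leq\rho_q:=(L-(q+1)b)\vee1,\qquad\rho(w)\leq\rho_q(L-3b).
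\end{equation}
This proves (a) for $q\geq2$, and the case $q=1$ was treated above.

We need two refinements of \eqref{gen} when $q\geq2$ and $(q+1)b<L\leq(q+2)b$:
\begin{equation}\label{spec}
\rho(1,q,q)\leq\rho_q,\qquad\rho(1,q,1)\leq\rho_q(q-1)\lceil\rho_q/q\rceil.
\end{equation}
For the first, $I_2$ is invariant under rotation by $1/q$, so $qI_1$ and $qI_2$ are disjoint. Thus Lemma \ref{l:add}(c) applies with $j=q+1$. For the second, the complement of $I_2$ consists of $q$ arcs of length $(b+\rho_q/q)/L$. One of them contains $I_1$, and what remains of that arc is shorter than $b/L$. Hence the complement of $O(y)$ consists of $q-1$ open arcs of length $\rho_q/(qL)$, and we apply Lemma \ref{l:add}(b).

For (b), write $L-3b=2t$, where $t=a-b\in\N$. The equation $m=L$ reads $3b=4t^2-2t$. This forces $t\geq2$ and then $b\geq2t$, that is, $L\leq4b$. If $q\geq3$, then \eqref{gen} gives $\rho(w)\leq L-3b$. If $q=2$, then $w$ is a multiple of $(1,2,2)$ or $(1,2,1)$, and \eqref{spec} gives $\rho(w)\leq2t$ or $\rho(w)\leq2t^2$, respectively. Each of these bounds is less than $L$.

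For (c), if $L\geq5b$, then $L-4b\geq1\vee(L/5)\geq\sqrt{L/5}$, contrary to the hypothesis. Thus $L<5b$. If $q\geq4$, or if $q=3$ and $L\leq4b$, then \eqref{gen} gives $\rho(w)\leq L-3b$. Suppose that $q=3$ and $L>4b$. If some ratio $w_j/w_i$ equals $3/2$, then $Z(w)=\emptyset$ by \eqref{pair}. Otherwise $w$ is a multiple of $(1,3,3)$ or $(1,3,1)$, and \eqref{spec} gives $\rho(w)\leq2(L-4b)^2<L$.
\end{proof}

When $m=L$, these bounds do not show that the diagonal is thin, and a finer argument is required. The gain comes from the fact that the children of a triangle need not all be blocked at the same time.

\begin{propn}\label{p:critical}
If $d=3$, $L>3b$ and $m=L$, then $D\neq\{\one/3\}$.
\end{propn}
\begin{proof}
Suppose that $D=\{\one/3\}$. Then Lemma \ref{l:record} applies with $\xi=0$ and $\sigma=L^{-2}/4$. Call $z$ \emph{$k$-bad} if $\dist(\pi(z),L^kE)\geq\sigma L^k$ and an open path of length $L^{k+r}$ ends at $z$. This is an increasing event, of probability at most $Ce^{-c_0L^k}$ for some fixed $c_0>0$.

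A point of $W$ within $\sigma L^k$ of $L^kE$ lies in a child of a $k$-triangle. The integers $z_i-z_j$ change by at most one at each step, so the projection of a path cannot leave a triangle without having a vertex on its boundary. Hence, after its first $L^{k+r}$ steps, an open path with no $k$-bad vertex projects into a single child.

Let $M_k:=\lceil\exp(c_0L^k/10)\rceil$ and $n_k:=\lfloor(M_k-L^{k+r})/M_{k-1}\rfloor$. For large $k$, we have $n_k\geq\exp(c_0L^k/20)$. Define $\beta_k$ to be the infimum, over $k$-triangles $\Delta$ and $t\in\Z$, of the probability that no open path from height $t$ to height $t+M_k$ projects into $\Delta$. Closing one layer of edges shows that $\beta_k>0$.

The region in this definition has at most $CL^{2k}M_k$ vertices. For large $k$, with probability at least $\frac12$ none of them is $k$-bad. In that case, a crossing path must cross $n_k$ consecutive intervals of $M_{k-1}$ heights within one child of $\Delta$. Decreasing events are positively correlated \cite{Har}, so
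\[\beta_k\geq\tfrac12\left(1-(1-\beta_{k-1})^{n_k}\right)^L\geq2^{-L-1}\left(1\wedge n_k\beta_{k-1}\right)^L.\]
With $u_k:=-\log\beta_k$ and $C_0:=(L+1)\log2$, this shows that, for large $k$,
\[u_k\leq L\max\left\{u_{k-1}-c_0L^k/20,\,0\right\}+C_0.\]
For as long as the maximum is positive, the non-negative quantity $u_k/L^k$ decreases by at least a fixed amount at each step. The maximum therefore vanishes for some large $k$, and from then on $u_k\leq C_0$.

Finally, consider an open path of length $M_k$ from a given vertex. Either it contains a $k$-bad vertex, or after $L^{k+r}$ steps it projects into one of a bounded number of $(k-1)$-triangles. Thus, for large $k$,
\[S_{M_k}(0)\leq C(M_k+1)^3\left((M_k+1)^3e^{-c_0L^k}+\left(1-e^{-C_0}\right)^{n_k}\right).\]
The right-hand side tends to zero. Hence $D=\emptyset$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sponge}(a)]
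We use induction on $d$, starting from Theorem \ref{t:plane}. By Lemma \ref{l:face}, $D\subseteq(0,\infty)^d$, and by Lemma \ref{l:ld} it suffices to show that $D=\emptyset$. Proposition \ref{p:vertex} gives this whenever all $w\in\N^d$ are thin. By Lemma \ref{l:add}(a), we may therefore assume that $db<L$, in which case the hypothesis reads $m\leq L$.

If $d=3$ and $m<L$, then all $w$ are thin by Lemma \ref{l:three}(a). If $d=3$ and $m=L$, then by Lemma \ref{l:three}(b) the only possible vertex of $D$ is $\one/3$. Proposition \ref{p:critical} then shows that $D=\emptyset$.

If $d\geq4$, then $2t:=L-3b>b$, and so $4t^2\leq2t+3b<8t$. Hence $t=b=1$, $L=5$ and $d=4$. Lemmas \ref{l:three}(a) and \ref{l:add}(c) now give $\rho(w)\leq4<L$ for all $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:origin}(a)]
By Theorem \ref{t:sponge}(a), we may assume that $L>3b$. Theorem \ref{t:plane} and Lemma \ref{l:face} give $D\subseteq(0,\infty)^3$. By Proposition \ref{p:vertex} and Lemma \ref{l:three}(c), every vertex of $D$, and hence every $v\in D$, satisfies $v_i\leq2v_j$ for all $i,j$. Since $L<5b$, we can choose $\varepsilon>0$ with $(1+\varepsilon)a<2b$. By Lemma \ref{l:ld} and the Borel--Cantelli lemma, almost surely the following holds for all large $k$. If $x\in[0,L^{k+1}]^3$, $h(y-x)\geq L^k$ and $x\to y$, then
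\begin{equation}\label{cone}
y_i-x_i<(2+\varepsilon)(y_j-x_j),\qquad\forall i,j.
\end{equation}

Suppose that there is an infinite open path from $0$. By \eqref{cone}, all of its coordinates diverge. Fix a large $k$, and let $x$ be the first vertex of the path at which a coordinate, say $x_1$, equals $(a+b)L^k$. Applying \eqref{avoid} to the preceding edge gives $x_2,x_3\leq aL^k$. Let $y$ be the first vertex at which another coordinate, say $y_2$, equals $(a+b)L^k$. In the same way, $y_3\leq aL^k$. Using \eqref{cone} for $0\to x$ and for $x\to y$, we obtain
\[(2+\varepsilon)aL^k\geq(2+\varepsilon)y_3>x_1+(y_2-x_2)\geq(a+2b)L^k.\]
This contradicts the choice of $\varepsilon$.
\end{proof}

\section{Proof of Theorems \ref{t:sponge}(b) and \ref{t:origin}(b)}\label{sec5}

Since $\MS^d(L,b)$ contains a copy of $\MS^3(L,b)$ with the same origin, we take $d=3$. It will be convenient to work with percolation on the whole of $\Z^3$, and to use the following converse of \eqref{avoid}:
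\begin{equation}\label{converse}
\text{a lattice edge in $[0,\infty)^3$ that misses $L^kH$ for all $k\geq1$ belongs to $G$.}
\end{equation}
To see this, note that a positive integer is a boundary point of at most one of the sets $L^kJ$, $k\geq1$, and that $0$ is a boundary point of none. Each integer $n\geq0$ is therefore an endpoint of a unit interval in $[0,\infty)$ whose midpoint lies in the same sets $L^kJ$ as $n$ does. It follows that the edge belongs to a unit cube in $[0,\infty)^3$ whose centre is in none of the sets $L^kH$. All the digits of this cube are in $T$.

A \emph{corridor} is a set $\Omega=\phi(\R)+U$, where $U\subseteq\R^3$ is non-empty, bounded, open and convex, and the curve $\phi$ satisfies
\begin{equation}\label{curve}
h(\phi(s))=s,\qquad\phi(s')-\phi(s)\geq\tfrac15(s'-s)\one,\qquad\forall s<s'.
\end{equation}
Here and below, inequalities and maxima of vectors are taken coordinatewise. Let $Y(\Omega)$ be the set of $y\in\Z^3$ for which $y+(0,1)^3$ meets $\Omega$, and define
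\[G_k[\Omega]:=\bigcup_{y\in Y(\Omega)}\left(L^ky+G_k\right).\]
This graph misses $L^jH$ for $1\leq j\leq k$. Moreover, if $\Omega'\subseteq L(\Omega\setminus H)$, then $Y(\Omega')\subseteq LY(\Omega)+T$, and so
\begin{equation}\label{nest}
G_{k-1}[\Omega']\subseteq G_k[\Omega].
\end{equation}

\begin{lemma}\label{l:connect}
For each corridor $\Omega$, there exists a $C_1\in\N$ such that, for all $k$, any vertices $x,x'$ of $G_k[\Omega]$ with $h(x'-x)\geq C_1L^k$ are joined by an oriented path in $G_k[\Omega]$.
\end{lemma}
\begin{proof}
The graph $G_k$ contains the twelve edges of $[0,L^k]^3$. Also, each $i\in T$ lies on an oriented path in $T$ from $0$ to $(L-1)\one$. Indeed, we can increase the coordinates one at a time, treating a coordinate of $i$ that lies in $\{a,\dots,a+b-1\}$ last on the way to $i$ and first on the way from it. Along the corresponding chain of copies of $G_{k-1}$, consecutive lower corners are joined, as are consecutive upper corners. By induction, every vertex of $G_k$ lies on an oriented path in $G_k$ from $0$ to $L^k\one$.

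It thus suffices to join $L^k(y+\one)$ to $L^ky'$ when $y,y'\in Y(\Omega)$ and $h(y'-y)$ exceeds a suitable constant. Choose points $\phi(s)+u$ and $\phi(s')+u'$ in the two open unit cubes, with $u,u'\in U$. When $s'-s$ is large, $y'\geq y+\one$, and the curve
\[\tau\mapsto\phi(\tau)+u+\frac{\tau-s}{s'-s}(u'-u),\qquad\tau\in[s,s'],\]
has strictly increasing coordinates. It lies in $\Omega$. As it is Lipschitz, almost every small translate of it contains no point with two integer coordinates. The open cubes visited by such a translate give an oriented path $y=y^0,y^1,\dots,y^n=y'$ in $Y(\Omega)$. The points $y^j\vee(y+\one)$ then trace an oriented path from $y+\one$ to $y'$ along the edges of these cubes. Scaling by $L^k$ completes the proof.
\end{proof}

In particular, $G_k[\Omega]$ has vertices at every height, and each of its vertices starts an infinite path. We now give the multiscale construction that underlies both theorems.

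\begin{propn}\label{p:survive}
Let $\mathcal C$ be a family of integer translates of finitely many corridors, such that each unit cube meets at most $C_0$ members of $\mathcal C$. Suppose that, for some $m'>L$, each $\Omega\in\mathcal C$ is assigned $m'$ children in $\mathcal C$, all contained in $L(\Omega\setminus H)$, and that no corridor has two parents. Then there exist $k_0\in\N$ and $p<1$ with the following property. Let $K\geq k_0$, let $\Omega_{k_0},\dots,\Omega_K\in\mathcal C$ be such that each is a child of the next, and let $x$ be a vertex of $G_{k_0}[\Omega_{k_0}]$. Then, with probability at least $\frac12$, an open path of length $L^K$ in $G_K[\Omega_K]$ starts at $x$.
\end{propn}
\begin{proof}
Let $C_1$ be such that Lemma \ref{l:connect} holds for all $\Omega\in\mathcal C$. Fix $L<\mu<\lambda<m'$, and set
\[N_k:=\lceil e^{\mu^k}\rceil,\qquad\varepsilon_k:=\exp\left(-2^{-kC_1L^k}\left\lfloor N_k/(C_1L^k)\right\rfloor\right).\]
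Since $\mu>L$, we have $\varepsilon_k\leq\exp(-e^{\mu^k/2})$ for large $k$. We can therefore choose $k_0$ so that
\begin{equation}\label{kzero}
\sum_{k\geq k_0}e^{-\lambda^k}\leq\frac12,\qquad2N_{k+1}\left(e^{-m'\lambda^{k-1}}+\varepsilon_k\right)\leq e^{-\lambda^k},\qquad\forall k>k_0.
\end{equation}
Put $p_k:=2^{-k}$ for $k>k_0$, and choose $p_{k_0}<1$ with $p_{k_0}^{2N_{k_0+1}}\geq1-e^{-\lambda^{k_0}}$.

For each $k\geq k_0$ and $\Omega\in\mathcal C$, give each edge of $G_k[\Omega]$ a mark of type $(k,\Omega)$ with probability $p_k$, all choices being independent. Different edges are marked independently, and each receives at least one mark with probability at most
\[p:=1-\prod_{k\geq k_0}(1-p_k)^{4C_0}<1.\]
We may thus couple the marks with percolation of parameter $p$ so that marked edges are open.

A \emph{$(k,\Omega)$-path} is a path each of whose edges has a mark of some type $(k-j,\Omega')$, where $0\leq j\leq k-k_0$ and $\Omega'$ is a $j$th generation descendant of $\Omega$. By \eqref{nest}, such a path lies in $G_k[\Omega]$. Because parents are unique, the marks relevant to $(k-1,\Omega')$-paths are independent for different children $\Omega'$ of $\Omega$. They are also independent of the marks of type $(k,\Omega)$.

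We claim that, for all $k\geq k_0$, $\Omega\in\mathcal C$ and $t\in\Z$,
\begin{equation}\label{ind}
\PP\left(\text{there is no $(k,\Omega)$-path from height $t$ to height $t+2N_{k+1}$}\right)\leq e^{-\lambda^k}.
\end{equation}
For $k=k_0$, this follows from the choice of $p_{k_0}$. For $k>k_0$, consider the intervals of heights
\[[t+jN_k,\,t+(j+2)N_k],\qquad0\leq j<2N_{k+1}.\]
By induction, except with probability $e^{-m'\lambda^{k-1}}$, the $j$th interval is crossed by a $(k-1,\Omega')$-path $\omega_j$ for some child $\Omega'$ of $\Omega$. We select these paths using only the marks of levels below $k$, and condition on those marks.

The overlap of the $j$th and $(j+1)$st intervals contains $\lfloor N_k/(C_1L^k)\rfloor$ consecutive intervals of length $C_1L^k$. Across each of these, Lemma \ref{l:connect} provides a path in $G_k[\Omega]$ from $\omega_j$ to $\omega_{j+1}$. Except with conditional probability $\varepsilon_k$, one of these connecting paths has marks of type $(k,\Omega)$ on all of its edges. If there is no failure for any $j$, then we can concatenate the pieces. Thus \eqref{kzero} yields \eqref{ind}.

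Finally, let $f_k$ be the probability that no $(k,\Omega_k)$-path of length $2N_{k+1}$ starts at $x$. Then $f_{k_0}\leq e^{-\lambda^{k_0}}$. We repeat the above construction with $t=h(x)$, taking $\omega_0$ to be a $(k-1,\Omega_{k-1})$-path from $x$. This gives $f_k\leq f_{k-1}+e^{-\lambda^k}$, and so $f_K\leq\frac12$. As $2N_{K+1}\geq L^K$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sponge}(b)]
Let $\mathcal C$ consist of the corridors $\Delta+\R\one$, where $\Delta$ is a $0$-triangle. As the children of $\Delta+\R\one$ we take the $m>L$ corridors $L\Delta'+\R\one$, where $\Delta'$ is a child of $\Delta$. Proposition \ref{p:survive} applies. Given $K\geq k_0$, choose any $\Omega_{k_0},\dots,\Omega_K$ and $x$ as in its statement. Translate $x$ and $G_K[\Omega_K]$ by an element of $L^K\Z^3$ so that $x\in[0,L^K)^3$.

The resulting path misses $L^jH$ for $1\leq j\leq K$. It lies in $[0,2L^K)^3$, and $a>b\geq1$, so it also misses $L^jH$ for $j>K$. By \eqref{converse}, it is a path in $G$. Hence $\theta_{L^K}(p)\geq\frac12$ for all $K\geq k_0$, and the result follows because $\theta_n(p)$ is non-increasing in $n$.
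\end{proof}

No line in direction $\one$ avoids the tunnels of all scales, so for Theorem \ref{t:origin}(b) we use a self-similar polygonal curve instead. Let $H_*$ be defined in the same way as $H$, but with $J$ replaced by $(\frac38,\frac58)+\Z$. This corresponds to $b/L=\frac14$.

\begin{lemma}\label{l:curve}
There exists an absolute constant $C_2$ such that, for all large $L$, there is a curve $\Gamma=\phi(\R)$ satisfying \eqref{curve} with the following properties: $0\in\Gamma$, $L\Gamma=\Gamma$, and every point of $\Gamma$ is within distance $C_2/L$ of $\R^3\setminus H_*$.
\end{lemma}
\begin{proof}
Let $w^1:=(3,1,1)$, $w^2:=(1,3,1)$ and
\[y_*:=\tfrac1{24}\left(5w^1+4w^2+3w^1+4\cdot\one\right)=\left(\tfrac43,1,\tfrac23\right).\]
The partial sums in this expression are the vertices of a polygonal path $\Gamma_*$ from $0$ to $y_*$. After multiplication by $24$, they are
\[(0,0,0),\quad(15,5,5),\quad(19,17,9),\quad(28,20,12),\quad(32,24,16).\]
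No two coordinates are simultaneously in $(9,15)+24\Z$ along this path, so $\Gamma_*$ avoids $H_*$.

For $y\in\R^3$ and $s_1,s_2\in\R$, consider the periodic network of lines
\[\mathcal N(y,s_1,s_2):=\Z^3+\left((y+\R\one)\cup(y+s_1\one+\R w^1)\cup(y+s_2\one+\R w^2)\right).\]
The network $\mathcal N_*:=\mathcal N(y_*,\frac5{12},\frac34)$ also avoids $H_*$. Indeed, by \eqref{pair}, we need $\dist(x_i-x_j,\Z)\geq\frac14$ when $w_j=w_i$, and $3x_i-x_j\in\frac12+\Z$ when $w_j=3w_i$. These conditions hold at the three base points $y_*$, $\frac1{12}(21,17,13)$ and $\frac1{12}(25,21,17)$.

Now let $(n_1,n_2,n_3,n_4)$ be the coordinatewise integer part of $\frac{L-1}{24}(5,4,3,4)$, and set
\[y:=\frac{n_1w^1+n_2w^2+n_3w^1+n_4\one}{L-1}=y_*+O(1/L).\]
Let $s_1,s_2$ be points of $(L-1)^{-1}\Z$ nearest to $\frac5{12}$ and $\frac34$, respectively. The network $\mathcal N:=\mathcal N(y,s_1,s_2)$ is within $O(1/L)$ of $\mathcal N_*$. Its three base points are fixed by multiplication by $L$ modulo $\Z^3$, so $L\mathcal N\subseteq\mathcal N$. Let $\Gamma_0$ be the polygonal path that starts from $y$ and has successive increments
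\[s_1\one,\quad n_1w^1,\quad(s_2-s_1)\one,\quad n_2w^2,\quad(1+s_1-s_2)\one,\quad n_3w^1,\quad(n_4-1-s_1)\one.\]
It lies in $\mathcal N$ and ends at $Ly$. For large $L$, all the coefficients here are positive.

Set $\Gamma:=\{0\}\cup\bigcup_{k\in\Z}(L^k\Gamma_0\cup-L^k\Gamma_0)$. When parameterised by height, this curve satisfies \eqref{curve}, and clearly $L\Gamma=\Gamma$. For $k\geq0$ we have $L^k\Gamma_0\subseteq\mathcal N$. The piece $L^{-1}\Gamma_0$ is within $O(1/L)$ of $\Gamma_*$. For $k\leq-2$, the piece $L^k\Gamma_0$ is within $O(1/L)$ of $0$. Since $H_*=-H_*$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:origin}(b)]
The hypothesis implies that $L\geq C_*^2$, so Lemma \ref{l:curve} applies if $C_*$ is large. With $\eta:=(L-4b)/(8L)$, we have $H+[-\eta,\eta]^3\subseteq H_*$. Let $n:=\lceil\sqrt L\rceil$. If $C_*$ is large enough, then $n<L/2$ and $n+1+C_2\leq\eta L$. Consequently,
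\begin{equation}\label{margin}
\left(\Gamma+L^{-1}(-n-1,n+1)^3\right)\cap H=\emptyset.
\end{equation}

Set $\Omega:=\Gamma+(-1,1)^3$, and let $\mathcal C$ be the family of corridors $\Omega+z$, indexed by $z\in\Z^3\cap W$. Each unit cube meets a bounded number of these. As the children of $\Omega+z$ we take
\[\Omega+Lz+z',\qquad z'\in\Z^3\cap W,\quad|z'|\leq n.\]
There are $3n^2+3n+1>L$ of them, and parents are unique because $n<L/2$. By \eqref{margin} and the identity $L\Gamma=\Gamma$, each child is contained in $L((\Omega+z)\setminus H)$. Hence Proposition \ref{p:survive} applies.

The corridor $\Omega$ is its own child and $0\in Y(\Omega)$, so we may take $\Omega_k=\Omega$ for all $k$ and $x=0$. By \eqref{nest}, the graphs $G_k[\Omega]$ increase with $k$. Each of them therefore misses $L^jH$ for all $j\geq1$, and by \eqref{converse} its paths from $0$ are paths in $G$. Letting $K\to\infty$, we find that with probability at least $\frac12$ there are arbitrarily long open paths from $0$ in $G$. By K\H{o}nig's lemma, there is then an infinite one.
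\end{proof}

\section{Other lattices and open problems}\label{sec6}

The only property of a carpet used in the proof of Theorem \ref{t:plane} is \eqref{avoid}. The theorem therefore holds for every subgraph of $\Z^2$ satisfying that condition, including the whole-plane carpet lattice studied in \cite{HW}. By contrast, the lattice in dimension $d\geq3$ obtained by removing only a central cube at each scale contains a quadrant of $\Z^2$, and so trivially has $\vec p_c<1$. Theorem \ref{t:origin}(b) cannot be explained in this way, since Theorem \ref{t:plane} applies to every two-dimensional coordinate slice of a Menger sponge.

Two questions remain. First, we have not characterised the sponges with $\vec p_c<1$. For $d\geq4$ and large $L$, our results give $\vec p_c<1$ when $b/L$ stays below $\frac14$ by a fixed amount, and $\vec p_c=1$ when $b/L\geq\frac13$. We do not know whether the threshold depends on $d$. Second, the proof of Theorem \ref{t:plane} is by contradiction and gives no explicit rate in \eqref{decay}. It would be of interest to find how the correlation length diverges as $p\uparrow1$, or as the holes become small.

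\end{document}
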